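\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\lr}{\mathsf r}
\title{The Minimal Genus Functions of Finite 2-Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions occur as the minimal genus on the second homology of a finitely presented group. They are exactly the upper semicomputable functions obeying the inequalities that come from disjoint unions and covers, and the homology group can be prescribed along with the function. Every such function on $\Z^r$ also occurs on a direct summand of the second homology of a finite nonpositively curved square complex. This sharpens the undecidability theorem of Kastenholz and Pedron to a classification, and shows that their algorithm for CAT$(-1)$ complexes has no CAT$(0)$ analogue.
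\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected CW-complex and $\alpha\in H_2(X)$ an integral class. A \textbf{representative} of $\alpha$ is a map from a closed oriented surface $\Sigma$, possibly disconnected, that sends the fundamental class to $\alpha$. Let $g(\Sigma)$ be the sum of the genera of its components, and $\chi^-(\Sigma)$ the sum of $-\chi$ over its non-spherical components. The pairs $(\chi^-(\Sigma),g(\Sigma))$ form the \textbf{attainable set} $\mathcal A(\alpha)$. We write $\chi^-(\alpha)$ and $g(\alpha)$ for the minima of the two coordinates.

Kastenholz and Pedron \cite[Section~3]{KP} showed that $\mathcal A(\alpha)$ depends only on $G=\pi_1(X)$ and the image of $\alpha$ in $H_2(G)$. So every group has a \textbf{minimal genus function} $g\colon H_2(G)\to\N=\{0,1,\dots\}$. It determines the attainable sets:
\begin{equation}\label{eq:att}
\mathcal A(\alpha)=\Big\{\Big(\sum_i(2k_i-2),\ \sum_i k_i\Big)\ \Big|\ \alpha=\sum_i\alpha_i,\ k_i\ge\max\{1,g(\alpha_i)\}\Big\}.
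\end{equation}
They also proved that no algorithm decides, given a finite $2$-complex and a class, whether $g$ or $\chi^-$ is at most a fixed positive bound, whereas attainable sets are computable in finite CAT$(-1)$ $2$-complexes. We strengthen the undecidability theorem to a description of all functions that occur.

\subsection{Results}

\begin{definition}[Admissible Function]
A function $g\colon H\to\N$ on a finitely generated abelian group is \textbf{admissible} if
\begin{enumerate}[({A}1)]
\item $g(\alpha)=0$ if and only if $\alpha=0$, and $g(-\alpha)=g(\alpha)$;
\item $g(\alpha+\beta)\le g(\alpha)+g(\beta)$;
\item $g(n\alpha)-1\le n(g(\alpha)-1)$ for $\alpha\ne0$ and $n\ge1$;
\item $g$ is upper semicomputable, i.e., $\{(\alpha,k)\mid g(\alpha)\le k\}$ is recursively enumerable.
\end{enumerate}
\end{definition}

\begin{theorem}[Classification]\label{thm:main}
Let $H$ be a finitely generated abelian group and $g\colon H\to\N$. There are a finitely presented group $G$ and an isomorphism $H_2(G)\cong H$ carrying the minimal genus function to $g$ if and only if $g$ is admissible.
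\end{theorem}

Thus we obtain all families of attainable sets of finite $2$-complexes. The same functions appear under nonpositive curvature.

\begin{theorem}[Nonpositive Curvature]\label{thm:npc}
For every admissible function $g$ on $\Z^r$ there are a finite connected nonpositively curved square complex $X$ and a direct summand $\Z^r\subseteq H_2(X)$ on which the minimal genus equals $g$. The attainable sets of classes in this summand are given by \eqref{eq:att} with all $\alpha_i\in\Z^r$.
\end{theorem}

We do not know whether the summand can be made all of $H_2(X)$.

\begin{corollary}[Euler Characteristic]\label{cor:chi}
A function $\nu\colon H\to\N$ is $\frac12\chi^-$ for a finitely presented group with second homology $H$ if and only if it vanishes at $0$ and is symmetric, subadditive and upper semicomputable.
\end{corollary}

\begin{corollary}[Undecidability in One Complex]\label{cor:und}
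There is a finite nonpositively curved square complex in which, for every integer $\beta\ge1$, both conditions $g(\alpha)\le\beta$ and $\chi^-(\alpha)\le2\beta$ are undecidable.
\end{corollary}

The range of $\beta$ is optimal, because $g=0$ and $\chi^-=0$ define subgroups and are therefore decidable in any fixed finite complex.

Section~\ref{s:att} proves necessity in Theorem~\ref{thm:main}. In Section~\ref{s:models} we build a large, almost flat model surface for each inequality $g(\alpha)\le k$. In Section~\ref{s:rigid} we consider complexes in which every edge of every model has its own label. Any other surface then consists of pieces of covers of models and of defects, and we show that defects cost more genus than they save. Sections~\ref{s:fp} and~\ref{s:npc} construct such complexes and prove the two theorems. Corollary~\ref{cor:und} is proved in Section~\ref{s:und}.

\subsection{Background}
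After \cite{KP}, Boyd, Kastenholz and Mutanguha \cite{BKM} bounded the minimal genus in right-angled Artin groups and computed it for several families. Theorem~\ref{thm:main} is in the spirit of Olshanskii's realization of computable length functions, up to equivalence, by word metrics of finitely presented groups \cite{Ol}. Heuer \cite{He} showed that the stable commutator lengths in recursively presented groups are the non-negative right-computable numbers. The difficulty in passing to finite presentations is that a Higman embedding may lower the genus. We avoid this by applying Higman's theorem only to the vertex groups of a complex of groups.

Our curvature count follows Gersten and Stallings \cite{St}, and the use of acyclic pieces follows Kan and Thurston \cite{KT}. The link between deterministic tile sets and square complexes is due to Kari and Papasoglu \cite{KaP}. A deterministic tile set that draws a diagonal was first constructed by Lukkarila \cite{Lu}. We give a short construction from the Lucas property of Delannoy numbers and the familiar device of shifted grids.

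\section{Attainable Sets}\label{s:att}

\begin{lemma}[Necessity]\label{lem:nec}
The minimal genus function of a finitely presented group is admissible, and \eqref{eq:att} holds.
\end{lemma}

\begin{proof}
By Hopf's theorem, $H_2(G)$ is the quotient of $H_2(X)$ by the spherical classes. Together with reversal of orientation this gives (A1), and disjoint unions give (A2). By adding tubes, $\alpha$ has a connected representative of every genus $k\ge g(\alpha)$. Connected $n$-fold covers then give (A3), and splitting into components gives \eqref{eq:att}. For (A4), take $X$ finite simplicial and enumerate the simplicial maps from triangulated surfaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
Necessity follows from Lemma~\ref{lem:nec}. Conversely, put $g(0)=0$ and $g=\nu+1$ elsewhere. This is admissible, and \eqref{eq:att} gives $\chi^-=2\nu$. Apply Theorem~\ref{thm:main}.
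\end{proof}

\section{Model Surfaces}\label{s:models}

Through Section~\ref{s:npc}, $g$ is a fixed admissible function on $H=\Z^r/K$, where $r\ge1$. We write $g(a)$ for $g(a+K)$ and $|a|$ for the $\ell^1$-norm. By (A2) there is an even $N\ge1000$ with
\begin{equation}\label{eq:N}
g(a)\le N|a|/1000\qquad(a\in\Z^r).
\end{equation}

\subsection{The Base}
Let $W$ be the wedge of $r$ cycles of length four and a \textbf{tail} $\tau_1\tau_2\tau_3$, a path starting at the wedge point. Let $C$ be a cycle with edges $c_1,\dots,c_N$. Attach a pendant edge, called a \textbf{hair}, to every vertex to obtain $W^+$ and $C^+$. In $W^+\times C^+$ the first direction is horizontal.

Let $T\subset W^+$ be the part beyond the midpoint of $\tau_2$. Slit the product along the two copies of $T$ over the midpoints of $c_1$ and $c_5$, and glue the lower bank of each slit to the upper bank of the other. The result is the \textbf{base} $B$. The squares $\tau_2\times c_1$ and $\tau_2\times c_5$ have merged into an octagon, and all other faces are squares. Every face is embedded, with sides alternately horizontal and vertical.

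Successively removing faces with a free edge leaves the product of the $r$ cycles with $C$. Hence $H_2(B)=H_1(W)=\Z^r$. Choose an oriented edge $w_i$ in the $i$-th cycle, and put $\varphi(w_i\times c_s)=\mathbf e_i/N$ for all $s$ and $\varphi=0$ on the other faces. The class of a $2$-cycle is its value under the cochain $\varphi$.

\subsection{The Models}
Let $J$ be the recursively enumerable set of pairs $j=(a,k)$ with $a\in\Z^r\setminus\{0\}$ and $k\ge\max\{1,g(a)\}$. For such a pair, (A1) and (A3) give
\begin{equation}\label{eq:cover}
g(da)\le|d|(k-1)+1\qquad(d\in\Z).
\end{equation}
Let $\omega$ be the closed path in $W$ that runs $a_i$ times around the $i$-th cycle for $i=1,\dots,r$, and then $k-1$ times to the end of the tail and back. Put $q=N|\omega|$ and $L=1000q^2+1$. Stretch $\omega$ and the loop $C$ by inserting, after each edge, $(L-1)/2$ round trips along the adjacent hair.

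The product of the stretched paths maps a square-tiled torus to $W^+\times C^+$. The preimage of the slits consists of $k-1$ pairs of segments. Regluing each pair crosswise gives the \textbf{model} $\Sigma_j$. It is closed, connected and oriented, all its vertices have valence four, and it has $2(k-1)$ octagons. So it has genus $k$. It maps to $B$ homeomorphically on each closed cell and represents $a$.

The vertices of $\Sigma_j$ fall into $q$ \textbf{blocks}, which are $L\times L$ grids whose edges come from hairs. We use two facts.
\begin{enumerate}[({M}1)]
\item Only corners of blocks lie on octagons or on faces with $\varphi\ne0$, and each lies on at most one such face. The $16(k-1)$ vertices of octagons lie in distinct blocks.
\item Loops of length less than $1000$ in the dual graph are null-homotopic.
\end{enumerate}
The last part of (M1) holds because $c_1,c_5$ are not adjacent and $\tau_2^{\pm1}$ never occurs twice in a row in $\omega$. For (M2), the blocks are dual to the squares of a coarse square structure on $\Sigma_j$. A short loop lies in the open star of a coarse vertex, which is a disc.

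\begin{lemma}[Isoperimetric Inequality]\label{lem:iso}
Let $m$ be an $\N$-valued function on the vertices of $\Sigma_j$, and let $V$ be the sum of $|m(\sigma)-m(\sigma')|$ over all edges $\sigma\sigma'$. There is $d\in\N$ such that
\[\sum_{\sigma\in A}|m(\sigma)-d|\le0.501\,V\]
whenever $A$ contains at most one vertex of each block. If $V<L$, then $m=d$ along some column of a block.
\end{lemma}

\begin{proof}
Let $m_P$ be the mean of $m$ on a block $P$, and $V_P$ the contribution of the edges of $P$ to $V$. Two vertices of $P$ are joined by two edge-disjoint paths in $P$, so $|m(\sigma)-m_P|\le V_P/2$ for $\sigma\in P$. Adjacent blocks are traversed by $L$ disjoint straight paths, so their means differ by at most $V/L$.

Fix a block $P_0$. If $V\ge L$, let $d$ be an integer nearest to $m_{P_0}$. Otherwise $m$ has a constant value $d$ on some column of $P_0$, and every row of $P_0$ meets this column. In both cases $|m_{P_0}-d|\le V/L$. Hence $|m_P-d|\le qV/L$ for every $P$, and the sum is at most $V/2+q^2V/L$.
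\end{proof}

\section{Rigid Complexes}\label{s:rigid}

\subsection{Labels}
A \textbf{complex over $B$} is given by the following data:
\begin{itemize}
\item connected aspherical complexes $Y_v$ and $Y_e$ for the vertices and edges of $B$, with $\pi_1$-injective maps $Y_e\to Y_v$ for $v\in e$;
\item a point $p_{e,f}\in Y_e$ for every face $f\supset e$;
\item for every vertex $v$ of a face $f$, with adjacent sides $e,e'$, a path $z_{v,f}$ in $Y_v$ joining the images of $p_{e,f}$ and $p_{e',f}$.
\end{itemize}
Different vertices may share one vertex space. Let $Z$ be the union of the vertex spaces and the cylinders $Y_e\times[0,1]$. Obtain $X$ by attaching a $2$-cell for each face $f$ along the segments $p_{e,f}\times[0,1]$ and the paths $z_{v,f}$. Counting these cells with signs defines the \textbf{flux} $H_2(X)\to H_2(B)=\Z^r$.

A \textbf{label} over $e$ consists of faces $f,f'\supset e$ and a homotopy class of paths in $Y_e$ from $p_{e,f}$ to $p_{e,f'}$. It is \textbf{degenerate} if $f=f'$ and the class is trivial. A \textbf{link word} of length $n$ at $v$ is a cyclic sequence $u_1z_1\cdots u_nz_n$. Here $u_i$ is a label over an edge $e_i$ at $v$, and $z_i=z_{v,f}^{\pm1}$ leads from $e_i$ to $e_{i+1}$, where $u_i$ ends and $u_{i+1}$ starts at $f$. A link word defines a loop in $Y_v$. Its length is even, since the $e_i$ are alternately horizontal and vertical. It is \textbf{reduced} if none of its labels is degenerate.

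A \textbf{labelling} of $\Sigma_j$ assigns to each transversely oriented edge $\varepsilon$ a nondegenerate label $x_\varepsilon$ over its image, running between the images of its two faces. Reversing the transverse orientation inverts the label. Around each vertex $\sigma$ we read a link word $\rho_\sigma$ of length four, which we require to be null-homotopic. A labelling defines a map $\Sigma_j\to X$ of flux $a$: a disc in each face goes to a $2$-cell, the dual arcs follow their labels, and the rest is filled by the null-homotopies.

\begin{definition}[Rigid Complex]
$X$ is \textbf{rigid} if it comes with a family of labelled models, containing at least one copy of each $\Sigma_j$, such that
\begin{enumerate}[({R}1)]
\item distinct transversely oriented edges in the family have distinct labels;
\item every reduced null-homotopic link word of length two or four is some $\rho_\sigma^{\pm1}$.
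\end{enumerate}
\end{definition}

In a rigid complex, both labels of a null-homotopic link word of length two are degenerate. One is degenerate by (R2), and then so is the other by $\pi_1$-injectivity.

To divide by $K$ we add finitely many cells. For each $b$ in a basis of $K$, choose a labelled torus $\Sigma_{(b,1)}$ and a horizontal circle $\lambda$ in its $1$-skeleton. Push $\lambda$ upwards until it runs along the discs and dual arcs of the faces above it. Its image is a loop in $Z$. Near $\sigma\in\lambda$ it reads $zxz'$, where $x$ labels the edge above $\sigma$. Attach a $2$-cell, called a \textbf{cap}, along each of these loops to obtain $X^+$.

The signed crossing numbers of these loops with the cylinders over $w_1,\dots,w_r$ form a basis of $K$. So the loops are independent in $H_1(X)$, and $H_2(X^+)=H_2(X)$. The classes of the capped tori are spherical in $X^+$.

\subsection{The Genus Bound}

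\begin{theorem}[Genus Bound]\label{thm:bound}
Let $X$ be rigid. If a map $F\colon S\to X^+$ from a closed connected oriented surface of genus $h$ has flux $a$, then $g(a)\le h$.
\end{theorem}

\begin{proof}
\emph{Step 1: A minimal counterexample.}
By transversality we may assume that the preimage of the $2$-cells attached to $Z$ consists of disjoint \textbf{face discs} and \textbf{cap discs}, each mapping homeomorphically on its interior. Outside them, the preimage of the spaces $Y_e\times\{1/2\}$ is a system of circles and of labelled arcs ending on discs. These cut the complement of the discs into \textbf{regions}, which map to vertex spaces up to homotopy. A region is bounded by circles and by cycles of \textbf{sides} (arcs) and \textbf{corners} (segments of disc boundaries).

Suppose there is a counterexample. Choose one that minimizes, in this order, $h$ and the numbers of cap discs, face discs and circles. It has a disc, so every region has boundary. Moreover:
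\begin{enumerate}[(a)]
\item No circle bounds a disc region. Such a disc could be pushed across the cylinder, by injectivity and asphericity.
\item No arc between face discs is degenerate. Its discs would be two oppositely oriented copies of one face, and would cancel by a homotopy.
\item If $h\ge1$, all spheres have flux in $K$, and no essential simple closed curve in $S$ has null-homotopic image. For the second assertion, compress the curve and use (A2) and the minimality of $h$.
\end{enumerate}

\emph{Step 2: Regions.}
The \textbf{weight} $\|R\|$ of a region is its number of corners, with cap corners counted twice. Writing each cap corner as $zxz'$, the boundary of a disc region is a null-homotopic link word of length $\|R\|$. By (a), (b) and the remark after (R2), this length is at least four.

A disc region of weight four without cap corners is \textbf{good}. Its word is $\rho_\sigma^{\pm1}$ for a unique $\sigma$. By (R1), adjacent good regions correspond to the two ends of an edge of a model, with compatible orientations.

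Now consider a disc region of weight four with a cap corner over $\sigma\in\lambda$. Its word is $zxz'u_1z_1u_2z_2u_3$ with $u_2$ nondegenerate. If the word is reduced, it is $\rho_\sigma^{\pm1}$, and $u_2$ labels the edge below $\sigma$. Otherwise, say, $u_1$ is degenerate. Cancelling it leaves the word $z(xu_2)z_2u_3$ of length two, so $u_2=x^{-1}$ and $u_3$ is degenerate. Thus the region is a copy of the part of the region of $\sigma$ below or above the attaching loop. We call it a \textbf{half region}. The piece $z_1u_2z_2$ is not a second cap corner. If it were, we would be in the second case, and two mirror cap discs would cancel along $u_1$.

All other regions are \textbf{bad}. They have $\chi(R)\le0$ or $\|R\|\ge6$, so
\begin{equation}\label{eq:bad}
\|R\|-4\chi(R)\ge\|R\|/3.
\end{equation}
Let $\ell$ be the total weight of the bad regions.

\emph{Step 3: There are at most $\ell$ cap corners.}
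Start in a half region over $\sigma$, leave it through the side $u_2$, and continue straight through good regions. This strip follows the vertical circle through $\sigma$ in the capped torus. It ends at a bad region or at another half region.

In the second case, that half region also lies over $\sigma$, since the vertical circle meets $\lambda$ only there. A cap has only one corner over $\sigma$, so the strip joins two distinct cap discs. They are oppositely oriented, because the strip leaves $\lambda$ on one side and returns from the other. Their union with a path along one edge of the strip maps, up to homotopy, through the torus with its cap. The boundary of a regular neighbourhood of this union is therefore a commutator in the fundamental group of the torus. Replace $F$ on the neighbourhood by a null-homotopy in the torus. This removes two cap discs and changes the flux by an element of $K$, contradicting minimality.

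So every strip ends at a side of a bad region, and distinct strips end at distinct sides. The weight of a bad region is its number of sides plus its number of cap corners. This proves the assertion.

\emph{Step 4: Good components.}
Enlarge each good region to a square by adding sectors of its four discs, and glue these squares along their common arcs. We obtain compact connected surfaces $S_i$ whose interiors embed in $S$. Each maps to a model $\Sigma_{(a_i,k_i)}$, sending squares to squares dual to vertices, all with the same sign $o_i$. Since the vertex spaces are aspherical, $F|_{S_i}$ factors through this map up to homotopy.

Let $\ell_i$ be the number of boundary sides of $S_i$, and $m_i(\sigma)$ its number of squares over $\sigma$. The variation of $m_i$ is at most $\ell_i$. Let $d_i$ be the integer given by Lemma~\ref{lem:iso}, and let $I$ be the set of $i$ whose model has no cap. A boundary side of $S_i$ belongs to a bad region or is the side $u_2$ of a half region, and the latter is impossible for $i\in I$. Hence
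\begin{equation}\label{eq:len}
\sum_{i\in I}\ell_i\le\ell,\qquad\sum_i\ell_i\le2\ell.
\end{equation}

We claim that
\begin{equation}\label{eq:long}
d_i\ge1\quad\Longrightarrow\quad\ell_i\ge1000.
\end{equation}
Suppose that $d_i\ge1$ and $\ell_i<1000$. Take a block with a column on which $m_i=d_i$. Its rows extend to $L$ disjoint horizontal circles in the model, and its columns to $L$ disjoint vertical circles. Choose one of each that misses the image of $\partial S_i$. Then $m_i=d_i\ge1$ along the horizontal one. The preimages of the two circles are systems of closed curves in $S_i$ that intersect, always with the same sign. So $S_i$ is not planar, and $h\ge1$.

Push the boundary curves of $S_i$ slightly inwards. By (M2) and (c) they bound discs in $S$. These discs lie on the side away from $S_i$, since $S_i$ is not planar. Replace $F$ on them by null-homotopies in the model. By (c) the flux is unchanged modulo $K$, and now all of $S$ maps to the model, with some degree $d$. If $d=0$, then $g(a)=0$. Otherwise Kneser's inequality \cite{Kn} gives $h-1\ge|d|(k_i-1)$, and $g(a)\le h$ by \eqref{eq:cover}. Both are contradictions, which proves \eqref{eq:long}.

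\emph{Step 5: Counting.}
Let $n_8$ and $n_c$ be the numbers of octagonal face discs and of cap discs. From $\chi(S)=\#\text{discs}-\#\text{arcs}+\sum_R\chi(R)$ we get
\[8(h-1)=4n_8-4n_c+\sum_R\big(\|R\|-4\chi(R)\big).\]
The sum is at least $\ell/3$ by \eqref{eq:bad}. A cap has more than $4000$ corners, so $4n_c\le\ell/1000$ by Step~3. Count the corners of good regions at octagons, using (M1), Lemma~\ref{lem:iso} and \eqref{eq:len}:
\[8n_8\ge\sum_{i\in I}16(k_i-1)d_i-0.501\,\ell.\]
Since $\frac13-0.2505-0.001>0.08$, it follows that
\begin{equation}\label{eq:genus}
h-1\ge\sum_{i\in I}d_i(k_i-1)+\frac{\ell}{100}.
\end{equation}

Next, divide the signed value of $\varphi$ on each face disc equally among its corners. Each share has norm at most $1/(4N)$. Bad and half regions together have at most $3\ell$ face corners. By (M1) and four applications of Lemma~\ref{lem:iso}, the total share of $S_i$ differs from $o_id_ia_i$ by at most $0.501\,\ell_i/N$. Hence the integer vector $a'=a-\sum_io_id_ia_i$ has $|a'|\le2\ell/N$, and $g(a')\le2\ell/1000$ by \eqref{eq:N}.

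For $i\notin I$ we have $a_i\in K$. By \eqref{eq:len} and \eqref{eq:long}, at most $\ell/1000$ indices $i\in I$ have $d_i\ge1$. So (A2), \eqref{eq:cover} and \eqref{eq:genus} give
\[g(a)\le\sum_{i\in I}d_i(k_i-1)+\frac{\ell}{1000}+\frac{2\ell}{1000}\le h-1,\]
a contradiction.
\end{proof}

\section{Finitely Presented Groups}\label{s:fp}

There is a finitely presented acyclic group $U$ containing every finitely presented group \cite{BDM}; see also \cite[Theorem~A]{Br}. By Higman's theorem \cite{Hi}, it contains every finitely generated group with a recursively enumerable set of defining relators.

Let $G_e$ be a copy of $U$ for each edge $e$ of $B$, and fix $s,t\in U$ generating a free group of rank two. Take one copy of each model. Orient all their edges transversely and number them by distinct integers, in a computable way. To the edge $\varepsilon$ with number $n$, lying over $e$, assign $x_\varepsilon=s^nts^{-n}\in G_e$. For a vertex $v$ of $B$, regard the $z_{v,f}$ as new generators and put
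\[P_v=\big\langle\,G_e\ (e\ni v),\ z_{v,f}\ (f\ni v)\ \big|\ \rho_\sigma\ (\sigma\text{ over }v)\,\big\rangle.\]

\begin{lemma}[Short Relations]\label{lem:short}
Each $G_e$ embeds in $P_v$. A reduced link word of length two or four that is trivial in $P_v$ is some $\rho_\sigma^{\pm1}$.
\end{lemma}

\begin{proof}
Let $P^\circ$ have the generators $x_\varepsilon$ and $z_{v,f}$ and the relators $\rho_\sigma$. These have eight letters, alternately of the two types. Every $x_\varepsilon$ occurs just once among them, since only one end of $\varepsilon$ lies over $v$. So pieces have length at most one, and the presentation is $C'(1/6)$.

By Greendlinger's lemma \cite[Theorem~V.4.5]{LS}, a nonempty cyclically reduced word that is trivial in $P^\circ$ is, as a cyclic word, either some $\rho_\sigma^{\pm1}$, or contains two disjoint subwords each longer than $5/6$ of a relator, or contains three disjoint subwords each longer than half a relator. In the last two cases it has at least six $z$-letters. In particular, the free group $F_e\le G_e$ on the $x_\varepsilon$ embeds in $P^\circ$. Thus $P_v$ is the amalgam of $P^\circ$ with the groups $G_e$ along the $F_e$, and the $G_e$ embed.

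Let $u_1z_1\cdots u_nz_n$ be reduced and trivial, with $n\le4$. If every $u_i$ lies in its $F_{e_i}$, the previous paragraph applies. Otherwise call the remaining $u_i$ exceptional. By the normal form theorem for amalgams there are at least two of them, and the subword $y$ between some two consecutive ones represents an element $u$ of some $F_e$. The word $y$ begins and ends with a $z$-letter and has at most three such letters. So $yu^{-1}$ is a nonempty freely reduced word, trivial in $P^\circ$, with at most three $z$-letters. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}. Conversely, each $P_v$ is finitely generated, and its relators are recursively enumerable because $J$ is. Embed $P_v$ in its own copy $G_v$ of $U$. Let $Y_v$ and $Y_e$ be pointed classifying spaces for $G_v$ and $G_e$, with all $p_{e,f}$ at the base points. By Lemma~\ref{lem:short}, the resulting complex $X$ is rigid.

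The group $G=\pi_1(X^+)$ comes from a finite graph of finitely presented groups by adding finitely many relators, so it is finitely presented. All vertex and edge spaces are acyclic. Hence, by Mayer--Vietoris, the flux $H_2(X^+)\to\Z^r$ is an isomorphism. The spherical classes contain $K$ because of the caps, and they lie in $K$ by Theorem~\ref{thm:bound} with $h=0$. So $H_2(G)=\Z^r/K=H$.

Theorem~\ref{thm:bound} bounds the minimal genus below by $g$. For $a\notin K$, the model $\Sigma_{(a,g(a))}$ attains the bound.
\end{proof}

\section{Nonpositively Curved Square Complexes}\label{s:npc}

Now let $K=0$. We build a rigid complex in which all vertices share one finite square complex $Y$, and the edge spaces are graphs. The relations $\rho_\sigma$ will bound tiled rectangles that check a computation.

\subsection{Tiles}
A \textbf{tile} is a square with \textbf{row colours} on its west and east sides and \textbf{column colours} on its south and north sides. We think of each row or column of a tiling as carrying a \textbf{wire}, whose colour may change from tile to tile. A finite tile set is \textbf{deterministic} if any two adjacent sides determine the tile. Gluing sides of equal colour and identifying all vertices then gives a nonpositively curved square complex, because the link is bipartite without double edges.

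\begin{lemma}[Drawing a Diagonal]\label{lem:diag}
There is a deterministic tile set, with some tiles \textbf{marked}, such that every $n\times n$ square has a tiling whose marks lie exactly on the diagonal.
\end{lemma}

\begin{proof}
Let $D(i,l)$ be the coefficient of $x^iy^l$ in $1/P$, where $P=1-x-y-xy$. Modulo $5$ we have $1/P=P^4/P(x^5,y^5)$, and $P^4$ has degree less than $5$ in each variable. So $D(i,l)\equiv\prod_tD(i_t,l_t)$, the product running over the base-$5$ digits. The values $D(0,0),\dots,D(4,4)$ are $1,3,13,63,321$, all nonzero modulo $5$, while $D(1,2)=D(2,1)=5$.

Take the squares with values in $\mathbb F_5^{26}$ at their corners such that the northeast value is the sum of the other three. Colour each side by its two values. This set is deterministic. Mark a tile if no coordinate of its northeast value vanishes.

Choose $M$ with $5^{M-1}\ge n$, and put $u_m=\lfloor5^Mm/26\rfloor$ for $0\le m<26$. Give the point $(i,l)$ the value $(D(i+u_m,l+u_m))_m$. This defines a tiling with marked diagonal. Let $i<l$, and let $t$ be minimal with $l-i\le5^t$. Modulo $5^{t+1}$, the $u_m$ are the numbers $\lfloor5^{t+1}m/26\rfloor$ in some order. Their gaps are at most $\lceil5^{t+1}/26\rceil\le l-i$. So for some $m$ the residue of $l+u_m$ lies in $2\cdot5^t+[0,l-i)$. Then the $t$-th digits of $i+u_m$ and $l+u_m$ are $1$ and $2$, and $(i,l)$ is unmarked. The case $i>l$ is symmetric.
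\end{proof}

Add a bit to each colour. In the order west, south, east, north, marked tiles get $(0,0,1,1)$, and unmarked tiles get $(1,0,1,0)$ or $(0,1,0,1)$. The resulting set $\mathcal D$ is deterministic. Suppose the bits on the left and bottom of a tiled square are $0$, except on the first $s$ columns. By induction the marks are then exactly at the positions $(t+s,t)$. Such tilings exist, as parts of larger tilings from Lemma~\ref{lem:diag}. We will use three layers of $\mathcal D$: a \textbf{main} layer marking $(t,t)$, and two \textbf{offset} layers marking $(t+s,t)$ and $(t,t+s)$.

\subsection{Tables}
The vertices of $\Sigma_j$ are arranged in the rows and columns of the original torus. Consecutive columns are separated by vertical \textbf{lines}, which correspond to the edges of the stretched path $\omega$. Their number is even, and we number them cyclically. Rows are separated by horizontal lines. In each row of blocks we number these $0,\dots,L$, starting at the line over an edge $c_i$ with $i$ odd. Thus the direction of this numbering alternates from block to block, and both slits lie on lines numbered $0$.

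The \textbf{kind} of a vertical line is its edge in $W^+$. The kind of a horizontal line is \emph{odd}, \emph{even} or \emph{hair}, according to its edge in $C^+$. The \textbf{name} of a line consists of its number and kind. The \textbf{place} of a column is its vertex in $W^+$. The place of a row records only whether its vertex in $C^+$ is the tip of a hair. Edges of $B$ have kinds and places in the same way: a horizontal edge has the kind of a vertical line and the place of a row, and vice versa.

We describe a column or row by $j$, its place, and the names of its two bounding lines, one of each parity. Note that $j$, the place and one name determine the other name.

Since $J$ is recursively enumerable, a deterministic Turing machine accepts exactly these descriptions. We let its time and space on them depend only on $j$, for instance by having it list all descriptions for $j$ and compare the input with each. Write an accepting computation as a rectangular array of width $s$, padded with blanks and repetitions of the last configuration. Read it configuration by configuration as a word of length $n$. We call this word a \textbf{table} of \textbf{shape} $(s,n)$. For a given $j$ and shape, either every description has exactly one table or none has any.

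Over a suitable alphabet, correctness of an array is a condition on adjacent entries. So there are a finite directed graph $\Gamma$ with a source and a sink, a set of \textbf{top} edges, and a compatibility relation on edges, with the following property. In each path $\lc_1\cdots\lc_n$ from the source to the sink the top edges form an initial segment, of some length $s\ge1$, and the path is a table exactly if $\lc_t$ is compatible with $\lc_{t+s}$ for all $t\le n-s$.

We let each edge $\lc$ display the place and three symbols $\lc^*,\lc^0,\lc^1$. Along a table, the $\lc^*_t$ spell $j$ and indicate the top edges. The $\lc^\xi_t$ spell the name of the bounding line of parity $\xi$, and each of them displays $\xi$ and the kind of this line. These three words depend only on $j$, the shape and, for the last two, the respective name.

\subsection{The Complex}
All definitions below are also made with rows and columns exchanged.

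A \textbf{seed} $\delta$ consists of a row colour and a column colour of $\mathcal D$ for each of the three layers. A \textbf{row letter} is a triple $\la=(\lr,\nu,\delta)$, where $\lr$ is an edge of $\Gamma$ with the place of a row and $\nu$ is a name symbol for vertical lines. All bits of $\delta$ are $0$, except that for top edges $\lr$ the column bit of the first offset layer and the row bit of the second are $1$. Column letters obey the same condition on $\delta$. We say that $\la$ \textbf{matches} a column letter $\lb=(\lc,\nu',\delta')$ if
\[\lr^*=\lc^*,\qquad\delta=\delta',\qquad\nu\in\{\lc^0,\lc^1\},\qquad\nu'\in\{\lr^0,\lr^1\}.\]
The \textbf{parity} of a letter is that of its name symbol. There are three sorts of wires.
\begin{itemize}
\item An \textbf{ordinary} row wire carries a row letter and a current colour in each layer. It is \textbf{outer} while its main bit is $0$. Otherwise it is \textbf{inner} and also stores a matching column letter. The \textbf{initial colour} of a letter is the outer colour whose current colours are given by its seed.
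\item A \textbf{guard} row wire carries the kind of a horizontal line, called its kind, and the kind of a vertical line, called its \textbf{state}.
\item A \textbf{middle} column wire has a colour $\mu_\pi$ or $\mu'_\pi$ that never changes. Here $\pi=(\kappa_0,\kappa_1)$ is a pair of kinds of vertical lines.
\end{itemize}
The tiles are the following.
\begin{enumerate}[(i)]
\item Where two ordinary wires cross, their letters are transmitted and their current colours form a tile of $\mathcal D$ in each layer. At a main mark the letters must match, and each wire stores the letter of the other. Elsewhere stored letters are transmitted. At a mark of the first offset layer the row wire must be inner, and the $\Gamma$-edge of its stored letter must be compatible with that of the column wire's letter. The second offset layer imposes the transposed condition.
\item A guard crosses any ordinary wire without change, and so do two middle wires. Two guards cross, without change, exactly if the state of each is the kind of the other.
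\item Call two row colours $y_0,y_1$ a \textbf{$\pi$-pair} in two cases. Either they are guards of the same kind with states $\kappa_0,\kappa_1$. Or they are inner and differ only in having name symbols $\lc^0,\lc^1$, of kinds $\kappa_0,\kappa_1$, where $\lc$ comes from the stored letter. For each $\pi$-pair add three new row colours and four tiles, so that the columns $\mu_\pi,\mu_\pi',\mu_\pi^{-1},\mu_\pi'^{-1}$ lead from $y_0$ through the new colours to $y_1$. An inverse denotes a mirrored column. The new colours occur in no other tiles.
\end{enumerate}
This set is deterministic. Two adjacent sides reveal the sorts of both wires. In (i) they reveal both letters and all marks, and with them the whole tile. In (iii) each middle colour acts as a partial injection on row colours. Let $Y$ be the associated square complex.

For a horizontal edge $e$ of $B$ we build a graph $Y_e$, starting from the vertices of $\Gamma$. For every row letter $(\lr,\nu,\delta)$ in which $\lr$ has the place of $e$ and $\nu$ has the kind of $e$, insert an edge parallel to $\lr$. At the sink, attach a loop for each middle row colour. For each face $f\supset e$, add a guard edge from a new vertex $p_{e,f}$ to the source. Its state is the kind of $e$, and its kind is that of the vertical sides of $f$. Different faces give different kinds. Keep only the component of the source. Sending letters to their initial colours gives an immersion $Y_e\to Y$, which we use at both ends of $e$. All paths $z_{v,f}$ are constant.

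The resulting complex $X$ over $B$ is finite and has one vertex. Its link is bipartite. It has no double edges, because $Y$ has none, the maps $Y_e\to Y$ are immersions, and each $p_{e,f}$ belongs to only one face. Subdividing the squares into four and the octagon into eight squares makes $X$ a nonpositively curved square complex.

\subsection{Rigidity}
A \textbf{datum} consists of $j\in J$, a shape $(s,n)$ for which $j$ has tables, and seeds $\delta_1,\dots,\delta_n$ with the prescribed bits whose row and column colours are the left and bottom sides of a tiled square in each layer. Every $j$ has a datum.

Fix a datum, a row table $(\lr_t)$, a column table $(\lc_t)$ and parities $\xi,\eta$. The initial colours of
\[\la_t=(\lr_t,\lc_t^\xi,\delta_t),\qquad\lb_t=(\lc_t,\lr_t^\eta,\delta_t)\]
are then the left and bottom sides of a tiled square $Q^{\xi\eta}$, which we call a \textbf{quarter}. Conversely, consider a square of unmirrored tiles of type (i) whose left and bottom sides are initial colours of paths from the source to the sink, each of constant parity. It is a quarter: the main marks force the letters to match, and the offset marks force both paths to be tables.

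For every datum we label a copy of $\Sigma_j$. A horizontal edge in the row $(\lr_t)$, crossing a line with name word $(\nu_t)$, gets the label
\begin{equation}\label{eq:label}
\gamma_0\ \la_1\cdots\la_n\ \mu_\pi\mu_\pi'\mu_\pi^{-1}\mu_\pi'^{-1}\ \la_n^{-1}\cdots\la_1^{-1}\ \gamma_1^{-1},\qquad\la_t=(\lr_t,\nu_t,\delta_t).
\end{equation}
It is read from the even to the odd line bounding the row. Here $\pi$ lists the kinds of these lines, and $\gamma_0,\gamma_1$ are the guards of the two faces. Vertical edges are labelled symmetrically. At a vertex $\sigma$, mirror the four quarters so that their southwest corners point outwards, put middle wires between them, and surround them by guards. This gives a rectangle in $Y$ with boundary $\rho_\sigma$.

\begin{lemma}[Flat Rectangles]\label{lem:rect}
With this family of labelled models, $X$ is rigid.
\end{lemma}

\begin{proof}
A label determines the datum, the description of the row or column, the name of the line crossed, and the reading direction. Together with the edge of $B$ these determine the transversely oriented edge of the model. This is (R1).

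For (R2), represent labels by reduced paths. Nondegenerate ones lift to nontrivial horizontal or vertical geodesics in the CAT$(0)$ universal cover of $Y$. So no reduced link word of length two is null-homotopic. If one of length four is, its geodesics meet at angles at least $\pi/2$. They therefore bound a flat rectangle \cite[Theorem~II.2.11]{BH}. This rectangle is tiled, a column being mirrored when its bottom letter is an inverse, and likewise for rows.

Read the bottom and left words from their common corner. Both begin with a guard. The second bottom letter is not a guard, since it would have a different kind while the guard row still has the same state. The same holds on the left. From now on we count rows and columns without these two guards. Call an ordinary letter \emph{positive} or \emph{negative} according to its exponent.

\emph{Claim. If both words start with $i\ge1$ positive letters, then neither continues with a negative one.}

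The main marks in the first $i\times i$ tiles lie on the diagonal. So the first $i$ row wires leave this square inner, and the $i$-th stores the $i$-th bottom letter. Suppose the next column is negative. If it has a main mark in a row $t\le i$, then $t=i$, since two inner wires never cross. Its letter then equals the $i$-th bottom letter, contradicting reducedness. So its wire is outer up to height $i$.

Middle wires do not cross outer ones, so row $i+1$ is ordinary. Its wire stays outer along the first $i$ columns. If the row is positive, this is because it crosses only inner wires. If it is negative, this follows from the argument just given. Hence the tile $(i+1,i+1)$ has main bit $0$ on its east side and on its south or north side. No tile does. This proves the claim.

\emph{The first quarter.} Let $n$ be the largest such $i$. One word then continues with a middle letter. The other cannot continue with a positive letter, whose wire would reach the middle wire while outer. So it also continues with a middle letter. These two middle wires force constant parities. Thus the first $n\times n$ tiles form a quarter $Q^{\xi\eta}$, say with column table $(\lc_t)$ and bottom letters $\lb_t$.

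\emph{The rest of the bottom word.} By (iii) and reducedness, the next four letters spell the commutator belonging to $(\lc_t)$, or its inverse, and the letter after them is negative. The row wires now have the colours of the east side of $Q'=Q^{1-\xi,\eta}$. Suppose that we have retraced the columns $n,\dots,i+1$ of $Q'$, where $0\le i\le n$.

If the next letter is negative, its wire must get a main mark before it meets the middle row $n+1$. As in the claim, this mark lies in row $i$. So the letter is $\lb_i$, and by determinism the column is the $i$-th column of $Q'$.

If the next letter is positive, keep the first $n+1$ rows and replace everything to its left by the first $i$ columns of $Q'$. The argument for the first quarter applies to this figure and gives a quarter with the same left side as $Q'$. It has the same datum, and its column table shares a name with $(\lc_t)$. The two tables also have the same place, as their letters lie in the same graph $Y_e$. So they are equal. The middle row forces the parity $\eta$. Hence the letter is $\lb_{i+1}$, contradicting reducedness.

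So the bottom word retraces all of $Q'$ and then traverses a guard edge. The kind of this guard is the current state of the guard row, which is the kind of the other line bounding the column. The word ends there, since the points $p_{e,f}$ are leaves.

The same holds for the left word. Let $v$ be the vertex of the link word. It has the places of the two tables found, so the model of our datum has a vertex $\sigma$ over $v$ with these tables. The bottom and left words are labels at $\sigma$, and they determine the rectangle. The link word is therefore $\rho_\sigma^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:npc}]
We compute the cellular cycle of a labelled model $\Sigma_{(a,k)}$ in $X$, before subdivision. It consists of a rectangle for each vertex, a strip for each edge, and the faces.

Pair the rows of blocks on the two sides of each line over an edge $c_i$ with $i$ even. Mirror-image vertices have the same tables. They therefore contribute the same rectangle in $Y$ with opposite orientations, and all rectangles cancel.

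By \eqref{eq:label}, everything in a strip cancels except its two guard squares. Let $\tilde f$ be the face $f$ plus its adjacent guard squares, oriented compatibly. Then the cycle is $\sum_fn_f\tilde f$, where $\sum_fn_ff$ is the unique $2$-cycle of $B$ representing $a$. So its class $\theta(a)$ depends only on $a$, and it does so linearly. The map $\theta$ is a section of the flux, and its image is a direct summand.

By Lemma~\ref{lem:rect} and Theorem~\ref{thm:bound}, each component of flux $a_i$ of a representative of $\theta(a)$ has genus at least $g(a_i)$. Conversely, the models represent $\theta(a_i)$ with genus $g(a_i)$. This gives both assertions.
\end{proof}

\section{Undecidability}\label{s:und}

\begin{proof}[Proof of Corollary~\ref{cor:und}]
Let $E$ be a recursively enumerable, non-recursive set of primes. Let $\nu$ be the word length on $\Z$ for the generators $1$ and $p!$ with $p\in E$. For $x\ne0$, put $g_1(x)=1$ if $x$ has a divisor in $E$ and $g_1(x)=2$ otherwise, and put $g_2(x)=\nu(x)+1$. Let $g_1(0)=g_2(0)=0$. Both functions are admissible, and so is $g(x,y)=g_1(x)+g_2(y)$. Realize $g$ by Theorem~\ref{thm:npc}. By \eqref{eq:att} we have $\chi^-(0,y)=2\nu(y)$.

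For a prime $p$ we have $g(p,0)\le1$ exactly if $p\in E$. Now let $\beta\ge1$, let $p>\beta$ be prime, and put $y=p!+\beta-1$. If $p\in E$, then $\nu(y)\le\beta$. If $p\notin E$, then a sum of at most $\beta$ signed generators is congruent modulo $(p+1)!$ to a number of absolute value at most $\beta(p-1)!$, and $y$ is not. So the conditions $g(0,y)\le\beta+1$ and $\chi^-(0,y)\le2\beta$ are both equivalent to $p\in E$.
\end{proof}

\end{document}
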